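# Order and area for entire functions with simple critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko and Lyubich suggested in 1992 that an entire function of finite order with finitely many singular values must have a finite asymptotic value if it is bounded on a set of positive logarithmic density. We disprove this with functions that have three critical values and only simple critical points. Our examples have any prescribed order $\rho>1/2$, and the density can be arbitrarily close to the general upper bound $1-1/(2\rho)$.

The same functions show that Epstein's order conjecture, disproved in general by Bishop, fails even when all critical points are simple and there are no finite asymptotic values. Indeed, for any $\rho_0>1/2$, a single topological equivalence class of such functions realises every finite order $\rho\ge\rho_0$. We also obtain functions of this kind whose Julia sets have zero area.

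## 1. Introduction

A recurring problem in function theory is to decide which analytic properties of a function can be read off from the way it covers the plane. A natural setting is the *Speiser class* $\mathcal S$. It consists of the transcendental entire functions $f$ whose set $S(f)$ of critical and finite asymptotic values is finite.

Two entire functions $f,g$ are *(topologically) equivalent* if $\psi\circ f=g\circ\varphi$ for orientation-preserving homeomorphisms $\varphi,\psi$ of $\mathbb C$. We study the *order*
$$\rho(f)=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r},\qquad M(r,f)=\max_{|z|=r}|f(z)|,$$
and the size of the set on which $f$ is bounded. For measurable $E\subset\mathbb C$, put
$$A(E,r)=\iint_{E\cap\{1\le|z|\le r\}}\frac{dx\,dy}{|z|^2}.$$
The logarithmic densities $\underline{\operatorname{dens}}\,E$ and $\overline{\operatorname{dens}}\,E$ are the lower and upper limits of $A(E,r)/(2\pi\log r)$ as $r\to\infty$.

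Eremenko and Lyubich [EL, Section 7] introduced the condition
$$\underline{\operatorname{dens}}\,\{|f|\le R\}>0\quad\text{for some }R>0. \tag{1.1}$$
They showed that it holds if $f\in\mathcal S$ has finite order and a finite asymptotic value, and suggested the converse. This is the first of three related conjectures about $f\in\mathcal S$. The other two are due to Epstein; see [ER].

- **(A)** If $f$ has finite order and satisfies (1.1), then $f$ has a finite asymptotic value.
- **(B)** The function $f$ has the *area property*: $A(f^{-1}(K),r)$ is bounded in $r$ for every compact $K\subset\mathbb C\setminus S(f)$.
- **(C)** Every function equivalent to $f$ has the same order as $f$.

Bishop disproved (C) in [B2]. In [B1] he constructed a function of infinite order that violates (B) and satisfies (1.1) without having a finite asymptotic value.

A critical point of high multiplicity can keep a function almost constant on a large disc, much as an asymptotic value does. To our knowledge, all three statements have remained undecided for functions with bounded multiplicities and no finite asymptotic values. (Appendix A discusses earlier work.) We treat the most restrictive case.

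**1.1. Definition (Simply branched functions).**
A function $f\in\mathcal S$ is *simply branched* if it has no finite asymptotic values and its local degree at every critical point is two.

The basic example is the cosine. The property is preserved by topological equivalence. Our first result shows that (A) fails for such functions.

**1.2. Theorem (Positive density without asymptotic values).**
*Let $1/2<\rho<\infty$ and $0<\delta<1-1/(2\rho)$. There are a simply branched function $f$ of order $\rho$, with three critical values, and a number $R>0$ such that*
$$\underline{\operatorname{dens}}\,\{|f|\le R\}\ge\delta .$$

For no function of order $\rho$ in $\mathcal S$ can this density exceed $1-1/(2\rho)$; see Lemma 2.1. The number of critical values cannot be reduced either; see Appendix B.

### Variation of the order

The same construction disproves (B) and (C) for simply branched functions.

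**1.3. Theorem (Orders in one equivalence class).**
*For every $\rho_0>1/2$ there is a simply branched function $f$, with three critical values, such that:*

*(a) every $\rho\in[\rho_0,\infty)$ is the order of a function equivalent to $f$;*

*(b) if $g$ is equivalent to $f$, then $\underline{\operatorname{dens}}\,g^{-1}(U)>0$ for every nonempty open set $U\subset\mathbb C$.*

If $\varphi$ and $\psi$ are $K$-quasiconformal, we call $f$ and $g$ *$K$-equivalent*. Since such maps and their inverses are $O(|z|^K)$ at infinity, we then have
$$\rho(f)/K\le\rho(g)\le K\rho(f). \tag{1.2}$$
This elementary estimate cannot be improved.

**1.4. Theorem (Sharp distortion of the order).**
*If $1<K'<K$, there are $K$-equivalent simply branched functions $f,g$ of finite order with $\rho(g)>K'\rho(f)$.*

The value $1/2$ really is exceptional in Theorem 1.3.

**1.5. Proposition (Order one half).**
*If $f\in\mathcal S$ has order $1/2$, then so does every function equivalent to $f$.*

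### The area of Julia sets

McMullen [M] proved that every map $z\mapsto\sin(az+b)$, $a\ne0$, has a Julia set of positive area. Finite order and simple branching do not suffice for this conclusion. Recall that the *escaping set* consists of the points whose iterates tend to infinity.

**1.6. Corollary (Julia sets of zero area).**
*For every $\rho\in(1/2,\infty)$ there is a simply branched function of order $\rho$ whose Julia set has zero area. It can be chosen so that every equivalent function has an escaping set of zero area.*

### Ideas of the proofs

We construct the Riemann surface of $f^{-1}$. It contains a half-strip on which $f$ is a cosine, and hence bounded, and a half-plane on which $f$ is an exponential. We want each of them to occupy a definite proportion of the plane. Up to radius $r$, the strip should then meet about $\log r$ sheets, whereas the number of sheets met by the half-plane is a power of $r$.

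We supply the missing sheets by attaching balanced binary trees of exponentially growing size along the strip. An explicit test function shows that these trees contribute very little Dirichlet energy. This bounds the order from above, and the length–area method then bounds the density of the strip from below. Moving one critical value towards infinity widens the strip. Little room is left for the half-plane, and the estimate underlying the Denjoy–Carleman–Ahlfors theorem forces the order to be large.

### Structure of the article

Section 2 contains two length–area estimates and the proof of Proposition 1.5. We define the surface in Section 3 and the test function in Section 4. The remaining results are proved in Section 5. The appendices concern earlier work and functions with two critical values.

### Basic background and notation

The *energy* of a real function $u$ on a subset $E$ of a Riemann surface is $D(u,E)=\iint_E|\nabla u|^2$. It is conformally invariant. We use Koebe's theorems and standard properties of quasiconformal maps of $\mathbb C$, including quasisymmetry; see [LV].

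If $f\in\mathcal S$ and $\psi\circ f=g\circ\varphi$, then $\varphi$ and $\psi$ may be chosen quasiconformal, with $\psi$ equal to the identity near infinity. Indeed, $\psi$ is isotopic to such a map relative to the finite set $S(f)$, and the isotopy lifts; compare [EL, Section 3].

## 2. Length and area

The first estimate is classical.

**2.1. Lemma (Density and order).**
*If $f\in\mathc S$ has finite order $\rho$, then $\rho\ge1/2$ and, for every $R>0$,*
$$\overline{\operatorname{dens}}\,\{|f|\le R\}\le1-\frac1{2\rho}.$$

*Proof.* We may enlarge $R$, and so assume that $S(f)\cup\{f(0)\}\subset\{|w|<R\}$. Put $E=\{|f|\le R\}$ and let $V$ be a component of $\mathbb C\setminus E$. Then $V$ is unbounded and simply connected [EL, Section 2]. As $0\notin V$, it contains no circle centred at $0$.

Let $\theta(s)$ be the angular measure of $V\cap\{|z|=s\}$. Tsuji's inequality [T, Theorem III.68] states that, for suitable $r_0>1$,
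$$\log\log M(2r,f)\ge\pi\int_{r_0}^r\frac{ds}{s\,\theta(s)}-O(1).$$
Since $\int_{r_0}^r\theta(s)\,ds/s\le2\pi\log r-A(E,r)$, the Cauchy–Schwarz inequality gives
$$\log\log M(2r,f)\ge\frac{\pi\log^2(r/r_0)}{2\pi\log r-A(E,r)}-O(1).$$
Divide by $\log r$, and let $r\to\infty$ along a sequence that realises the upper density. ∎

**2.2. Lemma (Test functions).**
*Let $u\colon\mathbb C\to\mathbb R$ be continuous and in $W^{1,2}_{\rm loc}$, with $u(z)\to+\infty$ as $z\to\infty$. Suppose that, for some $\beta>0$,*
$$D(u,\{u\le s\})\le(2\pi\beta+o(1))\,s\qquad(s\to\infty).$$
*Let $\gamma_k$ be simple arcs from points $z_k$ to $\infty$ such that $u\ge s_k$ on $\gamma_k$, where $s_k\to\infty$. Then*
$$s_k\le(\beta+o(1))\log|z_k|.$$

*Proof.* Let $s_*$ be the maximum of $u$ on the closed unit disc. For large $k$, consider the ring domain bounded by the unit circle and $\gamma_k$. The function $(u-s_*)/(s_k-s_*)$, truncated to $[0,1]$, shows that this ring has capacity at most $(2\pi\beta+o(1))/s_k$.

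By Grötzsch's theorem [LV, Chapter II], any ring separating the unit circle from $z_k$ and $\infty$ has capacity at least $2\pi/\log(4|z_k|)$. Comparing the two bounds gives the claim. ∎

*Proof of Proposition 1.5.* Write $\psi\circ f=g\circ\varphi$, where $\varphi,\psi$ are $K$-quasiconformal and $\psi(w)=w$ for $|w|>R$. Then $\varphi$ is conformal outside $E=\{|f|\le R\}$, and $\overline{\operatorname{dens}}\,E=0$ by Lemma 2.1. Hence $u=\log^+|\varphi^{-1}|$ satisfies
$$D(u,\{u\le s\})\le2\pi s+K\,A(E,e^s)=(2\pi+o(1))\,s.$$
Applying Lemma 2.2 to the images of radial rays under $\varphi$, we obtain $\log|\varphi^{-1}(z)|\le(1+o(1))\log|z|$. So $\rho(g)\le1/2$, and equality holds by Lemma 2.1. ∎

## 3. A surface built from a tree

The construction has two parameters, $\varepsilon>0$ and $h>0$. We always assume that $\varepsilon$ is smaller than a suitable absolute constant, and we write $t=\sinh h$. In this section and the next, $C$ and the constants implied by $O(\cdot)$ are absolute unless a subscript indicates otherwise.

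### The tree

Our trees have edges coloured $1,2,3$, with at most one edge of each colour at each vertex. A *block* consists of a root and two further vertices, joined to the root by edges of colours $1$ and $2$.

Define rooted trees $B(m)$ recursively, starting with $B(0)=\emptyset$. For $m\ge1$, take a block, whose root will be the root of $B(m)$. Join its other two vertices, by edges of colour $3$, to the roots of
$$B(\lfloor(m-1)/2\rfloor)\quad\text{and}\quad B(\lceil(m-1)/2\rceil)$$
respectively. An edge is omitted if the corresponding tree is empty.

The tree $B(m)$ has $m$ blocks. We give the first block depth $0$, its children depth $1$, and so on. There are at most $2^k$ blocks of depth $k$. Each of them, together with its descendants, makes up at most $2^{-k}m$ blocks.

Now take an infinite path $v_0,v_1,\dots$, called the *spine*. The edge $v_nv_{n+1}$ has colour $2$ for even $n$ and colour $1$ for odd $n$. Join $v_n$ by an edge of colour $3$ to the root of a copy $B_n$ of $B(m_n)$, where
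$$m_n=\lceil e^{\varepsilon n}\rceil .$$
This defines our tree. We say that $v_n$ and the vertices of $B_n$ have *level* $n$. Let $\sigma_jv$ be the neighbour of $v$ along the edge of colour $j$. If there is no such edge, put $\sigma_jv=v$.

### The surface

Consider the slits
$$\ell_1=(-\infty,-1],\qquad\ell_2=[1,\infty),\qquad\ell_3=\{iy:y\ge t\},$$
and put $\Omega=\mathbb C\setminus(\ell_1\cup\ell_2\cup\ell_3)$. For each vertex $v$ take a copy $\Omega_v$ of $\Omega$, called a *sheet*. Glue each side of $\ell_j$ in $\Omega_v$ to the opposite side of $\ell_j$ in $\Omega_{\sigma_jv}$, including the endpoints. We obtain a Riemann surface $X_h$ and a holomorphic projection $p\colon X_h\to\mathbb C$.

The critical points of $p$ are simple and correspond to the edges of the tree. The critical values are $-1$, $1$ and $it$. Every component of the preimage of a sufficiently small disc is mapped properly, with degree at most two. Hence $p$ has no finite asymptotic values.

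Each edge corresponds to a properly embedded line in $X_h$, lying over a slit. These lines cut $X_h$ into copies of star-shaped plane domains, which are joined according to a tree. Thus $X_h$ is simply connected.

We use two coordinates on $X_h$. The first comes from the fact that $\xi\mapsto-\cos\xi$ maps each strip $n\pi<\operatorname{Re}\xi<(n+1)\pi$ conformally onto $\mathbb C\setminus(\ell_1\cup\ell_2)$. Its inverse defines a coordinate $\xi$ on $\Omega_{v_n}$. By our choice of colours, these coordinates fit together along the spine. The slit $\ell_3$ of $\Omega_{v_n}$ is given by
$$\operatorname{Re}\xi=x_n:=(n+\tfrac12)\pi,\qquad\operatorname{Im}\xi\ge h.$$
We therefore have an injective holomorphic map
$$\Phi\colon\Sigma=\{\operatorname{Re}\xi>0,\ |\operatorname{Im}\xi|<h\}\to X_h,\qquad p\circ\Phi=-\cos. \tag{3.1}$$

The second coordinate lives over $\{|w|>t\}$. The slits divide this region into three sectors. We call their copies in $\Omega_v$ the *corners* of $v$.

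**3.1. Lemma (The logarithmic coordinate).**
*A branch $\zeta$ of $\log(p/t)$ maps $\{|p|>t\}$ conformally onto the right half-plane, and has the following properties.*

*(a) On the corners of a block of depth $k$ in $B_n$ and of all its descendants, $\operatorname{Im}\zeta$ lies in an interval of length at most $6\pi\,2^{-k}m_n$.*

*(b) There is $n_0=n_0(\varepsilon)$ such that, on all corners of level $n\ge n_0$,*
$$|\operatorname{Im}\zeta|=\frac{3\pi}{\varepsilon}\,e^{\varepsilon n}\,(1+O(\varepsilon)).$$

*Proof.* Lift a large circle, traversed anticlockwise. It crosses the slits in the cyclic order $\ell_2,\ell_3,\ell_1$. On crossing $\ell_j$, the lift passes from $v$ to $\sigma_jv$.

Suppose that the lift enters a finite branch of the tree with $N$ vertices. By induction on $N$, it visits each of the $3N$ corners of that branch once and then leaves by the same edge. Meanwhile the argument increases by $2\pi N$.

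Start in the lower corner of $v_0$. In the anticlockwise direction the lift moves out along the spine. It visits the lower corner of each even $v_n$, and the two upper corners of each odd $v_n$ together with all of $B_n$. In the clockwise direction it does the same with the parities interchanged. Thus every corner is visited.

It follows that $\{|p|>t\}$ is a connected covering of $\{|w|>t\}$ of infinite degree, and hence the universal covering. Choose $\zeta$ so that $-\pi<\operatorname{Im}\zeta<0$ on the starting corner. Since a block has three vertices, (a) follows.

On a corner of level $n$ we have
$$|\operatorname{Im}\zeta|=6\pi\sum_k m_k+O(m_n+n),$$
where $k$ runs over either the even or the odd integers in $[0,n)$. In both cases
$$\sum_k m_k=\frac{e^{\varepsilon n}}{2\varepsilon}(1+O(\varepsilon))+O(n+1/\varepsilon).$$
This proves (b). ∎

**3.2. Observation (Changing the parameter $h$).**
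*Let $h,h'>0$ and $K=\max(h'/h,h/h')$. There are $K$-quasiconformal homeomorphisms $\psi\colon\mathbb C\to\mathbb C$ and $\varphi\colon X_h\to X_{h'}$ with $\psi\circ p=p\circ\varphi$.*

*Proof.* The map $x+iy\mapsto x+i(h'/h)y$ commutes with $\xi\mapsto-\xi$ and with $\xi\mapsto\xi+2\pi$. It therefore descends under $-\cos$ to a $K$-quasiconformal map $\psi$. This map takes the slits for $h$ to the slits for $h'$. Define $\varphi$ by applying $\psi$ on each sheet. ∎

## 4. The test function

It is important that the constant in the following estimate does not depend on $h$.

**4.1. Proposition (Energy estimate).**
*There is an absolute constant $C_0>0$ with the following property. Let $h\ge3$, and put*
$$\beta=\beta(h)=\frac12+C_0\varepsilon+\frac{\varepsilon h}{\pi^2}.$$
*Then there is a continuous function $u\in W^{1,2}_{\rm loc}(X_h)$, with compact sublevel sets, such that:*

*(a) $u=\log|\zeta|$ where $\operatorname{Re}\zeta\ge2$;*

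*(b) $u\ge\varepsilon n$ on all sheets of level $n\ge n_0$;*

*(c) $D(u,\{u\le s\})\le2\pi\beta s+O_{\varepsilon,h}(1)$ for $s\ge0$.*

*Proof.* Put $\kappa=\log(3\pi/\varepsilon)$. We assign two numbers $c(v)$ and $d(v)$ to each vertex. On the spine, let
$$c(v_n)=\kappa+\varepsilon(n+\tfrac12),\qquad d(v_n)=\varepsilon.$$
For a block of depth $k$, choose a point with $\operatorname{Re}\zeta=1$ in one of its corners. For all three vertices $v$ of the block, let $c(v)$ be the value of $\log|\zeta|$ at this point, and let $d(v)=2^{-k}\varepsilon$. For every $n$,
$$\sum_{v\text{ of level }n}d(v)^2\le\varepsilon^2\Big(1+3\sum_{k\ge0}2^k4^{-k}\Big)=7\varepsilon^2. \tag{4.1}$$

*Claim 1.* If $v$ has level $n\ge n_0$, then $|c(\sigma_3v)-c(v)|\le Cd(v)$. Moreover, at all points with $1\le\operatorname{Re}\zeta\le2$ in the corners of $v$,
$$\big|\log|\zeta|-c(v)\big|+\frac1{|\zeta|}\le Cd(v).$$

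*Proof.* By Lemma 3.1(b), at all such points of level $n$ we have
$$\log|\zeta|=\kappa+\varepsilon n+O(\varepsilon)\qquad\text{and}\qquad 1/|\zeta|\le C\varepsilon/m_n. \tag{4.2}$$
This deals with $v_n$ and with the edge joining it to $B_n$.

Now consider a block of depth $k$ in $B_n$. Then $m_n\ge2^k$, so $1/|\zeta|\le C2^{-k}\varepsilon$. By Lemma 3.1(a) and (4.2), $\log|\zeta|$ varies by at most $C2^{-k}\varepsilon$ over the points in question that belong to this block or its descendants. This gives the second estimate for the block, and the first for both ends of each edge leading to one of its children. ∎

We now define $u$. Let
$$b_0=\kappa+\frac{\varepsilon}{\pi}\operatorname{Re}\xi\quad\text{on the spine sheets},\qquad b_0=c(v)\quad\text{on every other sheet }\Omega_v.$$
Since $c$ is constant on blocks, $b_0$ extends continuously across all copies of $\ell_1$ and $\ell_2$. Its boundary value on both sides of $\ell_3$ in $\Omega_v$ is $c(v)$.

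Let $[x]$ denote the truncation of $x$ to $[0,1]$, and put $\eta(w)=[\,2\operatorname{Im}w/t-1\,]$. Then $\eta=1$ on $\ell_3$, and $\eta=0$ where $\operatorname{Im}w\le t/2$. Hence
$$b=b_0+\tfrac12\,\eta(p)\,\big(c(\sigma_3v)-c(v)\big)\quad\text{on }\Omega_v$$
defines a continuous function on $X_h$. Finally, with $\chi=[\,\log|p/t|-1\,]$, set
$$u=(1-\chi)\,b+\chi\log|\zeta|.$$
This function is continuous and piecewise smooth, with locally finite energy, and it satisfies (a).

Call the part of a sheet where $|p|\le e^2t$ its *core*. On cores of level $n\ge n_0$, Claim 1 and (4.2) give
$$u=\kappa+\varepsilon n+O(\varepsilon).$$
On the rest of these sheets, $u\ge\log|\operatorname{Im}\zeta|\ge\kappa+\varepsilon n-C\varepsilon$. As $\varepsilon$ is small, (b) follows. By (a) and (b), a sublevel set of $u$ meets only finitely many sheets and has bounded projection. So it is compact.

*Claim 2.* For $n\ge n_0$, the total energy of $u$ on the cores of level $n$ is at most $2h\varepsilon^2/\pi+C\varepsilon^2$.

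*Proof.* Where $|p|\le t/2$ we have $u=b_0$, so only the spine sheet contributes. Since $|\cos\xi|\ge\sinh|\operatorname{Im}\xi|$, this part of the spine sheet lies in a $\xi$-rectangle with sides $\pi$ and $2h$. Its contribution is at most
$$(\varepsilon/\pi)^2\cdot2\pi h=2h\varepsilon^2/\pi.$$

On the rest of the core of $\Omega_v$ we use the coordinate $w=p$, where $t/2\le|w|\le e^2t$. There $|\nabla\eta|$ and $|\nabla\chi|$ are at most $C/t$. Since $t\ge10$, the same bound holds for $|d\xi/dw|=|w^2-1|^{-1/2}$. Claim 1 now gives
$$|b-c(v)|\le Cd(v)\qquad\text{and}\qquad|\nabla b|\le Cd(v)/t.$$
We also have $|\nabla\log|\zeta||=1/|\zeta w|$ and
$$\nabla u=(1-\chi)\nabla b+\chi\nabla\log|\zeta|+(\log|\zeta|-b)\nabla\chi.$$
Another application of Claim 1 shows that $|\nabla u|\le Cd(v)/t$. The region has area at most $Ct^2$, so it contributes at most $Cd(v)^2$. Summing by (4.1) proves the claim. ∎

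By (b), the set $\{u\le s\}$ meets at most $s/\varepsilon+1$ levels $n\ge n_0$. The cores of the earlier levels have finite total energy. Outside the cores, the energy on $\{u\le s\}$ is at most that of $\log|\zeta|$ on the half-annulus $\{1\le|\zeta|\le e^s,\ \operatorname{Re}\zeta>0\}$, which is $\pi s$. Altogether,
$$D(u,\{u\le s\})\le\Big(\pi+\frac{2h\varepsilon}{\pi}+C\varepsilon\Big)s+O_{\varepsilon,h}(1).$$
This is (c). ∎

**4.2. Corollary (The surface is a plane).**
*For every $h>0$, the surface $X_h$ is conformally equivalent to $\mathbb C$.*

*Proof.* By Observation 3.2 we may assume that $h\ge3$. Choose $s_*$ so that $\{u\le s_*\}$ contains a disc. The functions $[(s-u)/(s-s_*)]$ have compact support and equal $1$ on this disc. Their energies tend to $0$ as $s\to\infty$. No such family exists on the unit disc. Since $X_h$ is simply connected and non-compact, the claim follows from the uniformisation theorem. ∎

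We identify $X_h$ with $\mathbb C$, placing the origin at a critical point over $it$. Then $p$ becomes a simply branched entire function $f_h=f_{\varepsilon,h}$ with three critical values. By Observation 3.2, for fixed $\varepsilon$,
$$f_h\text{ and }f_{h'}\text{ are }\max(h'/h,\,h/h')\text{-equivalent}. \tag{4.3}$$

## 5. Proofs of Theorems 1.2, 1.3 and 1.4

**5.1. Proposition (Order and density).**
*For $h\ge3$, with $\beta$ as in Proposition 4.1,*
$$\frac{\beta}{1+2C_0\varepsilon}\le\rho(f_h)\le\beta, \tag{5.1}$$
$$\underline{\operatorname{dens}}\,\{|f_h|\le\cosh h\}\ge\frac{\varepsilon h}{\pi^2\beta}=1-\frac{1+2C_0\varepsilon}{2\beta}. \tag{5.2}$$

*Proof.* Suppose that $|f_h(z)|$ is large. Join $z$ to infinity by the horizontal ray pointing to the right in the coordinate $\zeta$. On this ray, $u\ge\log\log|f_h(z)/t|$. Applying Lemma 2.2 at points of maximum modulus gives $\rho(f_h)\le\beta$.

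Every point of the sheet $\Omega_{v_N}$ can be joined to infinity within that sheet. So Lemma 2.2 and Proposition 4.1(b) yield
$$\inf_{|y|<h}\log|\Phi(x_N+iy)|\ge(1-o(1))\frac{\varepsilon N}{\beta}\qquad(N\to\infty). \tag{5.3}$$

Choose $r_0\ge1$ with $|\Phi(x_0+iy)|\le r_0$ for $|y|<h$. Fix $\beta'>\beta$. For large $r$, put $N=\lceil\beta'\varepsilon^{-1}\log r\rceil$. By (5.3), each of the curves
$$x\mapsto\Phi(x+iy),\qquad x_0\le x\le x_N,$$
crosses the annulus $r_0\le|z|\le r$. Let $I_y$ be the set of $x\in[x_0,x_N]$ for which the curve lies in this annulus. The Cauchy–Schwarz inequality gives
$$\log^2(r/r_0)\le\Big(\int_{I_y}\Big|\frac{\Phi'}{\Phi}\Big|\,dx\Big)^2\le\pi N\int_{I_y}\Big|\frac{\Phi'}{\Phi}\Big|^2dx.$$
Integrating over $|y|<h$, and using that $\Phi$ is injective, we obtain
$$A(\Phi(\Sigma),r)\ge\frac{2h\log^2(r/r_0)}{\pi N}.$$
Thus $\underline{\operatorname{dens}}\,\Phi(\Sigma)\ge\varepsilon h/(\pi^2\beta')$. By (3.1), $|f_h|\le\cosh h$ on $\Phi(\Sigma)$. Letting $\beta'\to\beta$ proves (5.2).

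The lower bound in (5.1) follows from (5.2) and Lemma 2.1. ∎

**5.2. Proposition (Preimages of open sets).**
*If $g$ is equivalent to some $f_h$, and $U\subset\mathbb C$ is open and nonempty, then $\underline{\operatorname{dens}}\,g^{-1}(U)>0$.*

*Proof.* By (4.3) we may take $h=3$. Write $\psi\circ f_3=g\circ\varphi$ with $\varphi,\psi$ quasiconformal. In this proof, the positive constants $c_j,C_j$ may depend on $\varepsilon$, $U$, $\varphi$ and $\psi$, but not on $n$ or $N$.

Let $G_n\colon\Omega\to\mathbb C$ be the branch of $f_3^{-1}$ whose image is the sheet of $v_n$. Put
$$z_n=G_n(0)=\Phi(x_n),\qquad\lambda_n=|G_n'(0)|/|z_n|.$$

Our normalisation ensures that $0\notin\Phi(\Sigma)$. Hence $L=\log\Phi$ is univalent on $\Sigma$, and $|L'(x_n)|=\lambda_n$. As $\Phi$ is injective, $L(\Sigma)$ contains no disc of radius greater than $\pi$. Koebe's quarter theorem, on the disc of radius $\pi/2$ about $x_n$, gives $\lambda_n\le8$. The distortion theorem, applied on $\Sigma+n\pi$, gives
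$$|L(x_{n+1})-L(x_n)|\le C_1\lambda_n.$$
Together with (5.3), this shows that for large $N$
$$\max_{n<N}\log|z_n|\le C_2N\qquad\text{and}\qquad\sum_{n<N}\lambda_n\ge2c_1N.$$
Call $n$ *good* if $\lambda_n\ge c_1$. Since $\lambda_n\le8$, at least $c_1N/8$ of the indices $n<N$ are good.

Choose a disc $\Delta$, with centre $w$, whose closure lies in $\Omega\cap\psi^{-1}(U)$. The points $y_n=G_n(w)$ are distinct preimages of $w$, so $y_n\to\infty$. By Koebe's theorems, $|y_n|\le C_3|z_n|$, and $G_n(\Delta)$ contains the disc of radius $c_2\lambda_n|z_n|$ about $y_n$. For good $n$ this radius is at least $c_3|y_n|$.

Since $\varphi$ is quasisymmetric, there is $c_4\in(0,1/2)$ such that, for all large good $n$, the set $\varphi(G_n(\Delta))$ contains the disc of radius $c_4|\varphi(y_n)|$ about $\varphi(y_n)$. These discs are pairwise disjoint and lie in $g^{-1}(U)\cap\{|z|\ge1\}$. The integral of $|z|^{-2}$ over each of them is at least some $c_5>0$.

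As $\varphi$ grows at most like a power of $|z|$, the discs with $n<N$ lie in $\{|z|\le e^{C_4N}\}$. Therefore
$$A(g^{-1}(U),e^{C_4N})\ge c_1c_5N/8-C_5$$
for all large $N$, which proves the claim. ∎

For fixed $\varepsilon$, the function $h\mapsto\rho(f_h)$ is continuous by (1.2) and (4.3). It tends to infinity with $h$ by (5.1). Consequently,
$$\text{every }\rho\in[\beta(3),\infty)\text{ equals }\rho(f_h)\text{ for some }h\ge3. \tag{5.4}$$
Note also that $\beta(3)\to1/2$ as $\varepsilon\to0$.

*Proof of Theorem 1.2.* Choose $\varepsilon$ so small that
$$\beta(3)\le\rho\qquad\text{and}\qquad1-\frac{1+2C_0\varepsilon}{2\rho}\ge\delta.$$
By (5.4), there is $h\ge3$ with $\rho(f_h)=\rho$. Then $\beta(h)\ge\rho$ by (5.1), and (5.2) gives the claim with $R=\cosh h$. ∎

*Proof of Theorem 1.3.* Choose $\varepsilon$ with $\beta(3)\le\rho_0$, and let $f=f_3$. Part (a) follows from (4.3) and (5.4). Part (b) is Proposition 5.2. ∎

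*Proof of Theorem 1.4.* Choose $\varepsilon$ with $K/(1+2C_0\varepsilon)>K'$. The functions $f_h$ and $f_{Kh}$ are $K$-equivalent. By (5.1),
$$\frac{\rho(f_{Kh})}{\rho(f_h)}\ge\frac{\beta(Kh)}{(1+2C_0\varepsilon)\,\beta(h)}\longrightarrow\frac{K}{1+2C_0\varepsilon}\qquad(h\to\infty).$$
So any sufficiently large $h$ will do. ∎

*Proof of Corollary 1.6.* We use the following consequences of [EL, Theorems 7 and 8]. If $g\in\mathcal S$ satisfies (1.1), then its escaping set has zero area. If, in addition, all its singular values are attracted to attracting cycles, then its Julia set has zero area.

Take $f_h$ of order $\rho$. For small $\mu>0$, the function $g=\mu f_h$ maps the closed unit disc into its interior, and its critical values lie in that disc. They are therefore attracted to an attracting fixed point. By Proposition 5.2, $g$ and all functions equivalent to it satisfy (1.1). ∎

## Appendix A: Earlier examples

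For meromorphic functions with finitely many singular values, it has long been known that equivalent functions can have different orders; see Künzi [K]. Epstein and Rempe-Gillen [ER] studied the entire case and its relation to the area property. They used Poincaré functions to show that (B) and (C) fail when the singular set is bounded but infinite. Bishop's examples in the Speiser class [B1, B2] are obtained by quasiconformal methods.

Poincaré functions of postcritically finite hyperbolic polynomials also belong to $\mathcal S$, have finite order and satisfy (1.1). They do so because of finite asymptotic values or critical points of unbounded multiplicity. We therefore claim no novelty for the failure of (A) when multiplicities are unrestricted. What is new here is that (A), (B) and (C) all fail without either feature, together with the sharp ranges in Theorems 1.2 and 1.4.

Constructing a surface from a graph, and determining its type by length and area, are classical techniques; see [GO]. Our use of binary trees is related to a theorem of Ivrii, Lin, Rohde and Sygal [ILRS]. They showed that the conformally balanced forms of finite trivalent trees converge, so that the central edges keep a definite size although the number of edges grows exponentially. We do not use their result.

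## Appendix B: Functions with two critical values

Suppose that a simply branched function has at most two critical values. Its sheets are joined according to a tree with at most two colours, which must be an infinite path. Up to affine changes of the variable and the value, the function is then $\cos z$ or $\cos\sqrt z$. Neither satisfies (1.1). So three critical values are needed in Theorems 1.2 and 1.3.

Two critical values suffice for (A) and (B) if local degree three is allowed.

**B.1. Proposition (Local degrees at most three).**
*There is an entire function $g$ of finite order, with $S(g)=\{0,1\}$, no finite asymptotic values and all local degrees at most three, such that $\underline{\operatorname{dens}}\,g^{-1}(U)>0$ for every nonempty open set $U$.*

*Proof.* Choose $h$ with $\sinh h=\sqrt3$. Then $f_h$ has finite order by (1.2), (4.3) and (5.1). Its critical values form an equilateral triangle. Let $\alpha$ be a complex affine map taking them to the cube roots of unity, and put $g=(\alpha\circ f_h)^3$.

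The zeros of $\alpha\circ f_h$ are simple. Hence $g$ has local degree three at its zeros. At its other critical points it has local degree two and takes the value $1$. A finite asymptotic value of $g$ would give one for $f_h$, so there is none. The density statement follows from Proposition 5.2. ∎
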